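\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[textwidth=7in,textheight=9.6in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Zt}{\mathbb{Z}_3}
\newcommand{\X}{\mathscr{X}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\Sect}[3]{\par\vspace{1.5pc}\setcounter{section}{#1}\setcounter{theorem}{0}\setcounter{equation}{0}\noindent\textbf{\large #2. \small #3}\par\nopagebreak\vspace{0.6pc}\noindent}
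\newcommand{\Sub}[2]{\par\vspace{1pc}\noindent\textbf{\large #1. \small #2}\par\nopagebreak\vspace{0.5pc}\noindent}

\begin{document}
\begin{center}\textbf{\large INFINITELY MANY DISCLINATION RINGS IN LANDAU-DE GENNES THEORY}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5pc}

\noindent\textbf{\small ABSTRACT:} We consider a spherical nematic droplet with radial anchoring. In the low-temperature limit of the Landau-de Gennes theory, and for every value of the bulk parameter, we construct infinitely many smooth equilibria. Each of them contains a closed planar disclination ring of half degree. Their energies approach the energy of the hedgehog geometrically, and their rings shrink to the center. For the original theory we show, at every radius and every nematic temperature, that the number of non-radial equilibria is at least the symmetric Morse index of the hedgehog. This number grows at least logarithmically as the temperature decreases.

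\Sect{1}{I}{INTRODUCTION}%
The Landau-de Gennes theory [6] describes a nematic liquid crystal by a field of symmetric traceless $3\times3$ matrices. Its model problem for point defects is the spherical droplet with radial anchoring. Three cores have been proposed for this problem: the radial hedgehog [28], the half-degree ring [25] and the split core [23]. The hedgehog is unstable at low temperature [12], [14]. Yu [30] studied ring and split cores in the low-temperature limit, within a class of axially symmetric maps, and Tai--Yu [29] treated low but finite temperature. Dipasquale, Millot and Pisante proved that the minimizers of the limiting energy are smooth [8], and they analysed torus and split minimizers under axial symmetry [9], [10]. For the case without bulk term, Di Fratta, Slastikov and Zarnescu [7] have recently given a computer-assisted proof that the minimizer is axially symmetric and unique up to rotation.

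All these solutions are found by minimization, with or without constraints, and only a few of them are known to be distinct. It has remained open how many equilibria a droplet has, and in particular whether the three cores are the only ones. We show that no finite list of equilibria is complete. The limiting problem has infinitely many smooth solutions with disclination rings, whatever the strength of the bulk potential. The proof is analytic and has no perturbative assumption.

\Sub{I.1}{THE DROPLET PROBLEM AND ITS LOW-TEMPERATURE LIMIT}%
Let $\mathcal S$ be the space of real symmetric traceless $3\times3$ matrices, with inner product $P:Q=\tr(PQ)$ and unit sphere $\SS^4$. Put
\[
\beta(Q)=\sqrt6\,\tr(Q^3),\qquad H(x)=\sqrt{\tfrac32}\Big(\frac{x\otimes x}{|x|^2}-\frac13\,\mathbf I\Big).
\]
Then $|\beta(Q)|\le|Q|^3$, $|H|=\beta(H)=1$ and $|\nabla H|^2=6/|x|^2$. In the one-constant approximation, the energy of a droplet of radius $R$ at reduced temperature $t$ is
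\[
\int_{B_R}\frac12|\nabla\mathscr Q|^2+\frac t2|\mathscr Q|^2-\beta(\mathscr Q)+\frac12|\mathscr Q|^4 .
\]
The nematic range is $t\le1$. The anchoring condition is $\mathscr Q=h_+H$ on $\p B_R$, where $h_+=(3+\sqrt{9-8t})/4$. Let $B$ be the unit ball and write $\mathscr Q(Rx)=h_+Q(x)$. Up to a factor and an additive constant, the energy becomes
\begin{equation}\label{E}
E[Q]=\int_B|\nabla Q|^2+W(Q),\qquad W(Q)=\lambda\Big(1-\beta(Q)+\frac32\big(|Q|^2-1\big)\Big)+\frac{(1-|Q|^2)^2}{2\eps^2},
\end{equation}
with $\lambda=2R^2h_+$ and $\eps^{-2}=2R^2h_+^2$. The nematic range is $\lambda\eps^2\le1$. We always assume this, and we also allow $\lambda=0$. If $h=|Q|$, then
\begin{equation}\label{w}
W(Q)\ge w(h):=(h-1)^2\Big(\frac{(h+1)^2}{2\eps^2}-\lambda\big(h+\tfrac12\big)\Big)\ge(1-\lambda\eps^2)\frac{(1-h^2)^2}{2\eps^2}\ge0 .
\end{equation}

The limit of [30] is $t=-a^2\to-\infty$ with $\mu=aR^2$ fixed. In this limit $\eps\to0$ and $\lambda\to\sqrt2\mu$. Accordingly, by \emph{the case $\eps=0$} we mean the energy $\int_B|\nabla Q|^2+\lambda(1-\beta(Q))$ on $\SS^4$-valued maps. It is the limiting energy of [30], without any symmetry ansatz. In both cases the equilibria solve
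\begin{equation}\label{EL}
-\Delta Q=VQ+b\Big(Q^2-\frac13|Q|^2\,\mathbf I\Big)\quad\text{in }B,\qquad Q=H\quad\text{on }\p B,
\end{equation}
where $b=\frac{3\sqrt6}2\lambda$ and
\[
V=\frac{1-|Q|^2}{\eps^2}-\frac32\lambda\quad\text{if }\eps>0;\qquad\quad V=|\nabla Q|^2-\frac32\lambda\,\beta(Q)\ \text{ and }\ |Q|=1\quad\text{if }\eps=0 .
\]
For $\eps=0$ the map $H$ is a singular solution with energy $24\pi$. For $\eps>0$ the \emph{hedgehog} is the solution $h(|x|)H$, where $h\ge0$ minimizes
\[
I[h]=4\pi\int_0^1r^2(h')^2+6h^2+r^2w(h)\,\mathrm dr,\qquad h(1)=1 .
\]
We denote its energy by $E_*$. Clearly $E_*\le I[1]=24\pi$.

\Sub{I.2}{SOME DEFINITIONS}%
The group $\mathrm O(3)$ acts on fields by $(g\cdot Q)(x)=gQ(g^Tx)g^T$ and preserves $E$. Two solutions are \emph{geometrically distinct} if they lie in different orbits. Let $G\subset\mathrm O(3)$ be the group of the eight diagonal matrices with entries $\pm1$.

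\begin{definition}
$\X$ is the affine space of all $Q\in H^1(B;\mathcal S)$ with $Q=H$ on $\p B$ and $g\cdot Q=Q$ for all $g\in G$. Its direction is $\X_0\subset H^1_0(B;\mathcal S)$. We put
\[
\C=\big\{Q\in\X:\ x_ix_jQ_{ij}\ge0\ \text{ for all }i\ne j\big\}.
\]
For $\eps>0$, the index of a solution $Q\in\X$ is the largest dimension of a subspace of $\X_0$ on which the second variation of $E$ at $Q$ is negative definite.
\end{definition}

\begin{definition}
Let $Q$ be continuous. A point $x$ is isotropic if $Q(x)=0$. The disclination set $Z(Q)$ is the set where the largest eigenvalue of $Q$ is not simple. Off $Z(Q)$, the director is the eigenline of the largest eigenvalue.

A half-degree ring is a simple closed piecewise analytic curve $\Gamma\subset Z(Q)$ without isotropic points, with the following property. Near all but finitely many points of $\Gamma$, the set $Z(Q)$ coincides with $\Gamma$, and an orientation of the director is reversed by one turn along a small circle around $\Gamma$.
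\end{definition}

Thus $Q$ is negative uniaxial on a half-degree ring and biaxial on small circles around it. This is the structure of the ring cores in [25] and [30].

\Sub{I.3}{MAIN RESULTS AND STRUCTURE OF THE ARTICLE}%
Our main result concerns the limiting theory.

\begin{theorem}\label{T1}
Let $\eps=0$ and let $\lambda\ge0$ be arbitrary. Then \eqref{EL} has infinitely many geometrically distinct solutions in $C^\infty(\overline B;\SS^4)$. More precisely, there are such solutions $Q_1,Q_2,\dots\in\C$ with the following properties.
\begin{enumerate}[(1).]
\item For every $\alpha>\pi/\sqrt{15}$ there are constants $c,C>0$ such that
\[
c\,e^{-\alpha n}\le24\pi-E[Q_n]\le C\,e^{-\pi n/\sqrt{23}}\qquad\text{for all }n .
\]
\item $Z(Q_n)$ lies in the union of the three coordinate planes. One of these planes contains a half-degree ring of $Q_n$.
\item As $n\to\infty$, $Q_n\to H$ strongly in $H^1(B)$ and in $C^1_{\rm loc}(\overline B\setminus\{0\})$. In particular the sets $Z(Q_n)$ shrink to the center.
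\end{enumerate}
\end{theorem}

For the original theory we have a count which is valid at all radii and all nematic temperatures.

\begin{theorem}\label{T2}
Let $\eps>0$, and let $\iota$ be the index of the hedgehog. Let $\mathscr N$ be the number of geometrically distinct solutions of \eqref{EL} in $\C$ with energy less than $E_*$. These solutions are non-radial, and their disclination sets lie in the coordinate planes. For every $\alpha>\pi/\sqrt{15}$,
\[
\mathscr N\ \ge\ \max\Big\{\iota,\ \ \frac1\alpha\log\frac1{\eps\sqrt{1+\lambda}}-C_\alpha\Big\},
\]
where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

In physical variables, the choice $\alpha=1$ gives $\mathscr N\ge\frac12\log\min\{h_+,R^2h_+^2\}-C$. So $\mathscr N\to\infty$ as $t\to-\infty$, uniformly for $R\ge1$. In the regime of [29] and [30] we can also exclude melting.

\begin{theorem}\label{T3}
For every $\lambda_0\ge0$ and $N\in\mathbb N$ there is $\eps_N>0$ with the following property. If $\lambda\le\lambda_0$ and $0<\eps<\eps_N$, then \eqref{EL} has $N$ geometrically distinct solutions which have no isotropic point and which each contain a planar half-degree ring.
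\end{theorem}

Let us state what is not proved here. We do not identify the global minimizer for $\lambda>0$, and we do not decide which of the $Q_n$ are axially symmetric. For large $n$ the $Q_n$ are saddle points, because they converge to the unstable map $H$. The two rates in Theorem \ref{T1} do not match; the linearization at $H$ suggests that $\pi/\sqrt{15}$ is the true one.

Infinite sequences of smooth harmonic maps which converge to a singular one were found by J\"ager--Kaul [15]. Corlette--Wald [5] explained such sequences by Morse theory, using a reflection of the target which fixes only the singular map. In both works a symmetry reduces the problem to an ordinary differential equation. Neither tool is available here: the only $\mathrm O(3)$-equivariant unit-norm competitor is $H$, and the cubic term is odd. Our substitute is the cyclic permutation of the three coordinate axes. It generates an action of $\Zt$ on $\X$ which is free below the energy of the hedgehog. In Sect.~II we use this action to construct min-max solutions of bounded index for $\eps>0$, and we prove Theorem \ref{T2}.

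The main difficulty is the limit $\eps\to0$. Karpukhin--Stern [16] obtain smooth limits of min-max solutions of Ginzburg-Landau systems from a bound on the full Morse index. We control only the index in $\X$, so the averaging argument of Schoen--Uhlenbeck [27] cannot be applied. In Sect.~III we use the signs of the off-diagonal entries to prove regularity away from the coordinate axes. We also show, by a two-center Pohozaev identity, that the energy density is strictly less than $24\pi$ at interior points other than the origin. In Sect.~IV these facts reduce the possible singularities to a short list, and each of them has infinite index in $\X$. Sect.~V describes the disclinations, and Sect.~VI completes the proofs. No theorem of [7]--[10], [29] or [30] is used.

\Sect{2}{II}{MIN-MAX SOLUTIONS AT FINITE TEMPERATURE}%
In this section $\eps>0$. We give $\X_0$ the inner product $\int_B\nabla v:\nabla v'$. The functional $E$ is smooth and coercive on $\X$. Its gradient is Lipschitz on bounded sets and is a compact perturbation of a multiple of the identity, so the Palais-Smale condition holds. By symmetric criticality and elliptic regularity, its critical points in $\X$ are solutions of \eqref{EL} which are smooth on $\overline B$.

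\Sub{II.1}{A FREE ACTION BELOW THE HEDGEHOG}%
Let $\D\subset\mathcal S$ be the plane of diagonal matrices, and let $\ee_{ij}=(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$ for $i\neq j$. Let $\gamma$ be the rotation $e_1\to e_2\to e_3\to e_1$. It generates an action of $\Zt$ on $\X$ and on $\C$, and it acts on $\D$ as a rotation by $2\pi/3$. The word \emph{equivariant} in this section refers to $\Zt$.

We write $\av{\cdot}$ for the average over $\omega\in\SS^2$, and $m_Q(r)=\av{Q(r\omega)}$. If $Q\in\X$, then $Q_{ij}$ is odd in $x_i$ for $j\neq i$, so $m_Q(r)\in\D$. Moreover $Q$ is even, so it contains no spherical harmonic of degree one. Hence
\begin{equation}\label{Poin}
\av{|\nabla_\omega Q|^2}\ge6\big(\av{|Q|^2}-|m_Q|^2\big),
\end{equation}
with equality only if $Q-m_Q$ is a spherical harmonic of degree two.

\begin{lemma}\label{free}
If $Q\in\X$ and $\gamma\cdot Q=Q$, then $E[Q]\ge E_*$.
\end{lemma}
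\begin{proof}[\bf Proof]
The vector $m_Q(r)$ is fixed by a non-trivial rotation of $\D$, so it vanishes. By \eqref{Poin}, \eqref{w} and $|\p_rQ|\ge|\p_r|Q||$, we get $E[Q]\ge\av{I[\,r\mapsto|Q(r\omega)|\,]}\ge E_*$.
\end{proof}

The next lemma is the analogue of the normalization of signs in [30].

\begin{lemma}\label{retr}
There is a continuous equivariant map $\mathscr P:\X\to\C$ with $E[\mathscr PQ]\le E[Q]$.
\end{lemma}
\begin{proof}[\bf Proof]
Keep the diagonal entries and replace $Q_{ij}$ by $\sgn(x_ix_j)|Q_{ij}|$ for $i\ne j$. Since $Q_{ij}$ has zero trace on $\{x_ix_j=0\}$, this defines a continuous map on $\X$. It preserves $|\nabla Q|$, $|Q|$ and the boundary values. The only term of $\tr Q^3$ which changes is $6Q_{12}Q_{13}Q_{23}$, and it becomes its absolute value.
\end{proof}

Let $J_n$ be the join of $n$ copies of $\Zt$. It is a free $\Zt$-complex of dimension $n-1$, and it is $(n-2)$-connected. We use the following standard facts (see [22, Chapter 6]).
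\begin{itemize}
\item $J_n$ maps equivariantly to every sphere of dimension at least $n-1$ with a free orthogonal action.
\item (Dold [11]) $J_n$ does not map equivariantly to a free $\Zt$-complex of dimension at most $n-2$.
\item For a compact free $\Zt$-space $Y$, let $\gen Y$ be the least $n$ such that $Y$ maps equivariantly to $J_n$. The genus does not decrease under equivariant maps, and it is subadditive on unions of compact invariant sets.
\end{itemize}
We define the non-decreasing sequence
\[
d_n=\inf\Big\{\max_{J_n}E\circ f\ :\ f:J_n\to\X\ \text{is continuous and equivariant}\Big\}.
\]

\Sub{II.2}{ESTIMATES OF THE MIN-MAX LEVELS}%
For $M\in\mathcal S$ and $\omega\in\SS^2$, write $M=M_0+M_1+M_2$. Here $M_0$ is parallel to $H(\omega)$, $M_1$ is tangent to the surface $H(\SS^2)$ at $H(\omega)$, and $M_2$ is orthogonal to both. By Schur's lemma, $\av{|M_1|^2}=\av{|M_2|^2}=\frac25|M|^2$. Put
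\[
\psi_M=M_1+2M_2 .
\]
Then $\psi_M\perp H$, $\av{|\psi_M|^2}=2|M|^2$, and $g\cdot\psi_M=\psi_{gMg^T}$ for $g\in\mathrm O(3)$.

\begin{lemma}\label{psi}
It holds $\av{|\nabla\psi_M|^2-6|\psi_M|^2}=-4\av{|\psi_M|^2}$.
\end{lemma}
\begin{proof}[\bf Proof]
Let $\Delta$ be the Laplacian of $\SS^2$. We have $-\Delta H=6H$ and $|\p_\tau H|^2=3|\tau|^2$ for tangent vectors $\tau$. Since $M_0=(M:H)H$, it follows that $-\Delta M_0=12M_0-6M_1$. The field
\[
Y=2M_0+M_1-2M_2=3(M\omega\otimes\omega+\omega\otimes M\omega)-2(\omega\cdot M\omega)\mathbf I-2M
\]
is quadratic and has zero mean, so $-\Delta Y=6Y$. Now $\psi_M=\frac43M-\frac13Y-\frac23M_0$. Therefore $-\Delta\psi_M=2\psi_M-12M_0$. We multiply by $\psi_M$ and take the average.
\end{proof}

We shall use repeatedly that, on an interval $[r_0e^{-L},r_0]$ and for $\chi$ vanishing at both ends,
\begin{equation}\label{Hardy}
\int r^2(\chi')^2\,\mathrm dr\ge\Big(\frac14+\frac{\pi^2}{L^2}\Big)\int\chi^2\,\mathrm dr,\quad\text{with equality for }\chi=r^{-1/2}\sin\Big(\frac\pi L\log\frac r{r_0}\Big).
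\end{equation}

\begin{lemma}\label{levels}
The following estimates hold.
\begin{enumerate}[(1).]
\item For $\alpha>\pi/\sqrt{15}$ there is $c_\alpha>0$, depending only on $\alpha$, such that $d_n\le24\pi-c_\alpha(1+\lambda)^{-1/2}e^{-\alpha n}$ for all $n$.
\item For fixed $k\ge0$, $\displaystyle\liminf_{\eps\to0}d_{2k+1}\ge24\pi\big(1-e^{-2\pi k/\sqrt{23}}\big)$, uniformly for bounded $\lambda$.
\item If $\lambda\eps^2\le\frac12$, then $E_*\ge24\pi-120\pi\eps$.
\item If $\iota\ge1$, then $d_\iota<E_*$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof]
(1). Let $L=2\alpha$, so that $\frac14+\pi^2/L^2<4$. Let $\chi$ be the extremal function of \eqref{Hardy} on $[e^{-L},1]$, extended by zero. Put $r_i=\delta(1+\lambda)^{-1/2}e^{-(i-1)L}$, where $\delta\in(0,1)$ will be small. For $(M^1,\dots,M^k)\in\D^k$ with $\sum|M^i|^2=\delta^2$, define
\[
v=\sum_{i=1}^k\chi(r/r_i)\,\psi_{M^i}(\omega),\qquad Q=\frac{H+v}{|H+v|}\in\X .
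\]
The terms of $v$ are supported in disjoint annuli. On each annulus $H$ is a smooth harmonic map, and $1-\beta(Q)\le C|v|^2$. By Taylor expansion, scaling and Lemma \ref{psi},
\[
E[Q]-24\pi\le\sum_{i=1}^kr_i\Big(8\pi|M^i|^2\int\big(r^2(\chi')^2-4\chi^2\big)\,\mathrm dr+C|M^i|^3+C\lambda r_i^2|M^i|^2\Big).
\]
The integral is a negative constant. For $\delta$ small, depending only on $\alpha$, the right-hand side is at most $-c\,\delta^2r_k$. The map $(M^i)\mapsto Q$ is equivariant on a free sphere of dimension $2k-1$. We take $k=\lceil n/2\rceil$.

(2). Let $L=2\pi/\sqrt{23}$, so that $\frac14+\pi^2/L^2=6$. Let $f:J_{2k+1}\to\X$ be equivariant. By Dold's theorem, the equivariant map $y\mapsto\big(m_{f(y)}(e^{-iL})\big)_{1\le i\le k}\in\D^k$ has a zero. Hence there is $Q_\eps\in\X$ with $E[Q_\eps]\le d_{2k+1}+\eps$ and $m_{Q_\eps}(e^{-iL})=0$ for $0\le i\le k$. By (1) and \eqref{w}, along any sequence $\eps\to0$ a subsequence converges weakly in $H^1$ to a map $Q$ with $|Q|=1$. The limit satisfies the same linear constraints. By \eqref{Poin} and \eqref{Hardy},
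\[
\int_B|\nabla Q|^2\ge24\pi+4\pi\int_0^1r^2|m_Q'|^2-6|m_Q|^2\,\mathrm dr\ge24\pi-24\pi\int_0^{e^{-kL}}|m_Q|^2\,\mathrm dr\ge24\pi(1-e^{-kL}).
\]
We conclude by lower semi-continuity.

(3). Put $s=1-h^2\le1$. By \eqref{w}, $6h^2+r^2w(h)\ge6-6s+r^2s^2/(4\eps^2)\ge6-\min\{6,36\eps^2/r^2\}$. The integral of the last minimum over $(0,\infty)$ is $12\sqrt6\,\eps<30\eps$.

(4). The sum of the negative eigenspaces of the Hessian at the hedgehog is invariant under $\gamma$. By Lemma \ref{free} it contains no non-zero fixed vector. A small sphere in this space, centered at the hedgehog, is therefore a free sphere of dimension $\iota-1$ on which $E<E_*$.
\end{proof}

\Sub{II.3}{CRITICAL POINTS IN $\C$}%
Index bounds of the following kind go back to Lazer--Solimini [17]. We give a direct proof, because we need the critical point to lie in $\C$.

\begin{prop}\label{minmax}
Suppose that $d_n<E_*$.
\begin{enumerate}[(1).]
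\item There is a solution $Q\in\C$ with $E[Q]=d_n$ and index at most $n-1$.
\item There are at least $n$ geometrically distinct solutions in $\C$ with energy at most $d_n$.
\end{enumerate}
\end{prop}
\begin{proof}[\bf Proof]
For $c<E_*$ let $K_c$ be the set of solutions in $\C$ with energy $c$. It is compact, and $\Zt$ acts freely on it by Lemma \ref{free}.

\vspace{0.3pc}\noindent\textbf{Step 1. A gradient step.} Let $U\supset K_c$ be open and invariant, and let $\rho>0$. Since $\C$ is closed, the Palais-Smale condition gives $\sigma>0$ such that $\|\nabla E\|\ge\sigma$ on $(\C\setminus U)\cap\{|E-c|\le\sigma\}$. Put $\Phi(Q)=Q-s\nabla E(Q)$. For small $s>0$ we have $E[\Phi(Q)]\le E[Q]-\frac s2\|\nabla E(Q)\|^2$ on $\{E\le E_*\}$. Hence for suitable $s,\delta>0$ and all $Q\in\C$ with $E[Q]\le c+\delta$,
\begin{equation}\label{step}
E[\Phi(Q)]\le E[Q],\qquad\|\Phi(Q)-Q\|\le\rho/2,\qquad E[\Phi(Q)]\le c-\delta\ \text{ if }Q\notin U .
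\end{equation}

\noindent\textbf{Step 2. Proof of (1).} Let $c=d_n$. Suppose that every point of $K_c$ has index at least $n$; this includes the case $K_c=\emptyset$. Write $\mathscr B(Q,\rho)$ for balls in $\X$. By compactness there are $c_0>0$ and, for $i=1,\dots,p$, points $Q^i$, radii $\rho_i$ and $n$-dimensional subspaces $N_i\subset\X_0$ with these properties:
\begin{itemize}
\item the balls $\mathscr B(Q^i,\rho_i)$ and their translates by $\Zt$ cover $K_c$;
\item for each $i$, the three translates of $\mathscr B(Q^i,4\rho_i)$ are disjoint;
\item $D^2E(Q)[v,v]\le-2c_0\|v\|^2$ for $Q\in\mathscr B(Q^i,4\rho_i)$ and $v\in N_i$.
\end{itemize}
Let $U$ be the union of the covering balls, $\rho=\min\rho_i$ and $s_0=\rho/(2p)$.

We describe a push associated with the $i$-th ball. Let $f:J_n\to\X$ be equivariant and let $\tau>0$. Since $\dim J_n<\dim N_i$, the projection of $\nabla E\circ f$ to $N_i$ can be approximated within $\tau$ by a continuous map $g:J_n\to N_i\setminus\{0\}$. The unit field $v=-g/\|g\|$ satisfies $DE(f)[v]\le\tau$. Take a continuous $\zeta:\X\to[0,1]$ which equals $1$ on $\mathscr B(Q^i,2\rho_i)$ and $0$ outside $\mathscr B(Q^i,3\rho_i)$. On $f^{-1}(\mathscr B(Q^i,3\rho_i))$ replace $f$ by $f+s_0\zeta(f)v$, and extend this change equivariantly. Every point moves by at most $s_0$. On that set the energy changes by at most $s_0\tau-c_0s_0^2\zeta(f)^2$.

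By Lemma \ref{retr} we can choose an equivariant $f:J_n\to\C$ with $\max E\circ f<c+\min\{\delta,c_0s_0^2/2\}$. Apply $\Phi$, and then the $p$ pushes. The total displacement is at most $\rho$. So a point which starts in $U$ loses at least $c_0s_0^2-ps_0\tau$ of its energy. A point which starts outside $U$ ends with energy at most $c-\delta+ps_0\tau$. For small $\tau$ the new map has maximal energy less than $c$. This contradicts the definition of $d_n$.

\vspace{0.3pc}\noindent\textbf{Step 3. Proof of (2).} For $j\le n$ let $c_j$ be the infimum of $\max_YE$ over all compact invariant sets $Y\subset\{E<E_*\}$ with $\gen Y\ge j$. By Dold's theorem, $0\le c_1\le\dots\le c_n\le d_n$. By Lemma \ref{retr} it suffices to consider sets $Y\subset\C$. Then \eqref{step} with $U=\emptyset$ shows that $K_{c_j}\ne\emptyset$.

Suppose that $c_j=c_{j+1}=c$ and that $K_c$ is finite. Let $U$ be an invariant union of small balls around its points, with disjoint closures. Take $Y\subset\C$ with $\gen Y\ge j+1$ and $\max_YE\le c+\delta$. Since $\gen(Y\cap\overline U)\le1$, the set $\Phi(Y\setminus U)$ has genus at least $j$. It lies in $\{E\le c-\delta\}$, which is impossible. So either the $c_j$ are distinct, or some $K_{c_j}$ is infinite.

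It remains to see that the $\mathrm O(3)$-orbit of a non-radial $Q\in\X$ meets $\X$ in a finite set. The stabilizer $S$ of $Q$ is a proper closed subgroup containing $G$. Hence it is finite or conjugate to $\mathrm O(2)\times\mathbb Z_2$. If $g\cdot Q\in\X$, then $g^{-1}Gg\subset S$. There are only finitely many such subgroups up to conjugation in $S$, and the normalizer of $G$ in $\mathrm O(3)$ is finite. The claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Solutions with energy less than $E_*$ are non-radial by Lemma \ref{free}. The bound $\mathscr N\ge\iota$ follows from (4) in Lemma \ref{levels} and Proposition \ref{minmax}. If $\lambda\eps^2\le\frac12$, then (1) and (3) in Lemma \ref{levels} give $d_n<E_*$ whenever $c_\alpha(1+\lambda)^{-1/2}e^{-\alpha n}>120\pi\eps$. This is the logarithmic bound. If $\lambda\eps^2>\frac12$, that bound is trivial for large $C_\alpha$. The location of the disclinations is proved in Proposition \ref{ring} below.
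\end{proof}

\Sect{3}{III}{REGULARITY AWAY FROM THE COORDINATE AXES}%
In this section $Q\in\C$ is a solution with $\eps>0$ and $\lambda\le\lambda_0$. No bound on its index is assumed. Constants depend only on $\lambda_0$. We write
\[
e(Q)=|\nabla Q|^2+W(Q),\qquad\theta(y,r)=\frac1r\int_{B\cap B_r(y)}e(Q),\qquad N=\p_rQ\big|_{\p B},
\]
and $\A$ is the union of the three coordinate axes. Where $h=|Q|>1$, equation \eqref{EL} gives
\[
\tfrac12\Delta|Q|^2\ge h^2(h-1)\big((h+1)\eps^{-2}-\tfrac32\lambda\big)>0 .
\]
Hence $|Q|\le1$.

\Sub{III.1}{DENSITY BOUNDS}%
The stress tensor $T_{ij}=e(Q)\delta_{ij}-2\,\p_iQ:\p_jQ$ is divergence free. On $\p B$ we have $e(Q)=6+|N|^2$. So for every Lipschitz vector field $X$, with tangential part $X^\top$ on $\p B$,
\begin{equation}\label{stress}
\int_BT:\nabla X=\int_{\p B}(6-|N|^2)\,X\cdot x-2\,N:\p_{X^\top}H .
\end{equation}

\begin{lemma}\label{dens}
The following statements hold.
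\begin{enumerate}[(1).]
\item $\displaystyle E[Q]+2\int_BW(Q)+\int_{\p B}|N|^2=24\pi$.
\item For $y\in\overline B$ and $0<r\le1$, with $\p_r$ the radial derivative about $y$,
\[
\frac{\mathrm d}{\mathrm dr}\theta(y,r)\ge\frac2r\int_{B\cap\p B_r(y)}|\p_rQ|^2+\frac2{r^2}\int_{B\cap B_r(y)}W(Q)-C .
\]
In particular $\theta(y,r)+Cr$ is non-decreasing, and $\theta\le C$.
\item If $B_r(y)\subset B$, then $\theta(y,r)\le24\pi-\kappa(y)$. Here $\kappa\ge0$ depends only on $y$, and $\kappa(y)>0$ for $y\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof]
For (1) take $X=x$ in \eqref{stress}. For (2) integrate $T:\nabla(x-y)$ over $B\cap B_r(y)$. This gives the usual monotonicity identity, with an additional integral over $\p B\cap B_r(y)$. Since $(x-y)\cdot x\ge0$ on $\p B$, that integral is at most $Cr^3+Cr^2\|N\|_{L^2}$. By (1) it is at most $Cr^2$.

For (3) take $X=(x-y)/\max\{|x-y|,r\}$. In $B_r(y)$ we have $T:\nabla X\ge e(Q)/r$. Outside it, $T:\nabla X=2(|\p_rQ|^2+W)/|x-y|\ge0$. Since $N$ and $H$ are even, we may replace $X$ on the right-hand side of \eqref{stress} by its odd part
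\[
Y=\frac12\Big(\frac{x-y}{|x-y|}+\frac{x+y}{|x+y|}\Big).
\]
We use $|\p_{Y^\top}H|=\sqrt3\,|Y^\top|$ and maximize the integrand over $|N|$. This yields
\[
\theta(y,r)\le\int_{\p B}6\,Y\cdot x+\frac{3|Y^\top|^2}{Y\cdot x}.
\]
The two unit vectors in $Y$ lie in a plane containing $x$, on opposite sides of $x$. They make angles $\alpha_\pm\in[0,\pi/2)$ with $x$. Put $\sigma=(\alpha_++\alpha_-)/2$ and $\delta=(\alpha_+-\alpha_-)/2$. Then $|Y|=\cos\sigma$, and $Y$ makes the angle $|\delta|\le\sigma$ with $x$. So the integrand equals
\[
3\cos\sigma\Big(\cos\delta+\frac1{\cos\delta}\Big)\le3(\cos\sigma\cos\delta+1)\le6 .
\]
The last inequality is strict unless $x$ and $y$ are parallel.
\end{proof}

\Sub{III.2}{RESCALED SOLUTIONS}%
Given solutions $Q_k$, points $y_k\in\overline B$ and radii $\ell_k\in(0,1]$, put $U_k(x)=Q_k(y_k+\ell_kx)$. The map $U_k$ solves the equation in \eqref{EL} with parameters $\lambda_k\ell_k^2$ and $\eps_k/\ell_k$. The quantities $e$, $W$ and $V$ of a rescaled map are always computed with its own parameters. If $\ell_k\to0$, then along a subsequence the rescaled domains converge to a set $\Omega$, which is $\R^3$ or a half-space. In the second case the boundary values converge smoothly to a constant in $\SS^4$. The next two lemmas are of a standard type (compare [2] and [4]).

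\begin{lemma}\label{comp}
Suppose that $e(U_k)$ is locally uniformly bounded on an open set, which may meet the boundary of the domain. Then the coefficients $V_k$ are locally bounded there. A subsequence of $U_k$ converges locally in $C^1$, up to the boundary, to a smooth solution $U$ of the equation with the limiting parameters. Moreover $e(U_k)\to e(U)$ locally uniformly, and $V_k\to V$ weakly-$*$.

In particular, if $\ell_k\to0$, then $-\Delta U=VU$. Here either $|U|=1$ and $V=|\nabla U|^2$, or $V=\tilde\eps^{-2}(1-|U|^2)$ with $0<\tilde\eps\le\infty$.
\end{lemma}
\begin{proof}[\bf Proof]
If $\tilde\eps_k=\eps_k/\ell_k$ stays away from zero, this is elliptic regularity. Suppose that $\tilde\eps_k\to0$. The function $\phi=1-|U_k|^2\ge0$ vanishes on the boundary and is locally $O(\tilde\eps_k)$. By the equation, $-\Delta\phi+\tilde\eps_k^{-2}\phi\le C$ locally. On a small ball $B_s(z)$ we compare $\phi$ with $C\tilde\eps_k^2+\exp\big((|x-z|^2-s^2)/(4s\tilde\eps_k)\big)$, and we find $\phi(z)\le C\tilde\eps_k^2$. Hence $V_k$ is locally bounded and $\phi^2/\tilde\eps_k^2\to0$. The $W^{2,q}$ estimates give the $C^1$ convergence. The limit has unit length, and this determines its coefficient $V$. Its smoothness follows by bootstrapping.
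\end{proof}

\begin{lemma}\label{epsreg}
There are $\eta_0,r_0>0$ such that, if $y\in\overline B$, $r\le r_0$ and $\theta(y,r)\le\eta_0$, then $e(Q)\le Cr^{-2}$ on $\overline B\cap B_{r/4}(y)$.
\end{lemma}
\begin{proof}[\bf Proof]
Otherwise there are solutions $Q_k$ and balls $B_{r_k}(z_k)$ with $r_k\to0$ and $\theta(z_k,r_k)\to0$, for which the maximum of $(r_k/2-|x-z_k|)^2e(Q_k)$ over $\overline B\cap B_{r_k/2}(z_k)$ tends to infinity. Let $y_k$ be a maximum point, and put $\ell_k=e(Q_k)(y_k)^{-1/2}$. Then $e(U_k)\le4$ on larger and larger balls. By Lemma \ref{comp} the limit satisfies $e(U)(0)=1$. However, (2) in Lemma \ref{dens} gives $\theta(y_k,\ell_k)\le2\theta(z_k,r_k)+Cr_k\to0$. This is a contradiction.
\end{proof}

\Sub{III.3}{THE SIGN CONDITION}%
We now use that $Q$ belongs to $\C$.

\begin{lemma}\label{pos}
Let $Q\in\C$ be a smooth solution with $\eps\ge0$, and let $i\ne j$. Then $x_ix_jQ_{ij}>0$ on $O_{ij}=B\cap\{x_ix_j\ne0\}$, and
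\[
\int(V-b)\phi^2\le\int|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(O_{ij}).
\]
\end{lemma}
\begin{proof}[\bf Proof]
By symmetry it suffices to treat $Q_{12}$ in the wedge $\{x_1>0,\ x_2>0\}$. There $Q_{12}\ge0$ and $Q_{13}Q_{23}\ge0$. So
\[
-\Delta Q_{12}=(V-bQ_{33})Q_{12}+bQ_{13}Q_{23}\ge(V-b)Q_{12}.
\]
The boundary values are not zero, so $Q_{12}>0$ by the strong maximum principle. We multiply the inequality by $\phi^2/Q_{12}$ and integrate by parts.
\end{proof}

\begin{prop}\label{offaxis}
It holds $e(Q)(x)\le C\dist(x,\A)^{-2}$ for all $x\in\overline B$.
\end{prop}
\begin{proof}[\bf Proof]
Otherwise there are solutions $Q_k$ for which the maximum of $\dist(\cdot,\A)^2e(Q_k)$ tends to infinity. Let $y_k$ be a maximum point. Put $D_k=\dist(y_k,\A)$ and $\ell_k=e(Q_k)(y_k)^{-1/2}$, so that $\ell_k/D_k\to0$. On $B_{D_k/2}(y_k)$ we have $e(Q_k)\le4\ell_k^{-2}$. This ball meets at most one coordinate plane, so Lemma \ref{pos} applies in it. By Lemmas \ref{dens} and \ref{comp} we obtain a bounded solution of $-\Delta U=VU$ in $\Omega$, constant on $\p\Omega$, with
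\[
e(U)(0)=1,\qquad\int_{\Omega\cap B_R}e(U)\le CR,\qquad a(\phi):=\int_\Omega|\nabla\phi|^2-V|\phi|^2\ge0
\]
for all compactly supported $\phi\in H^1_0(\Omega)$.

Let $\tau$ be a constant vector, tangent to $\p\Omega$ if $\Omega$ is a half-space. The field $u=\p_\tau U$ vanishes on $\p\Omega$ and solves $-\Delta u-Vu=(\p_\tau V)U$. In both cases of Lemma \ref{comp} we have $(\p_\tau V)\,U:u\le0$. Let $\zeta_R$ be a standard cut-off function for $B_R$. Then
\[
0\le a(\zeta_Ru)\le\int|\nabla\zeta_R|^2|u|^2\le C/R .
\]
By the Cauchy-Schwarz inequality for the form $a$, we get $-\Delta u-Vu=0$, that is, $(\p_\tau V)U=0$. At the zeros of $U$ the formula for $V$ gives $\p_\tau V=0$ directly. Therefore $V$ is invariant under the translations of a plane.

Now $V$ equals $e(U)$, or $V^2$ is bounded by a multiple of $e(U)$. The linear growth of the energy thus forces $V\equiv0$. So the potential term of $e(U)$ vanishes, and $U$ is a bounded harmonic function which is constant on $\p\Omega$. Hence $U$ is constant. This contradicts $e(U)(0)=1$.
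\end{proof}

\Sect{4}{IV}{REGULARITY ON THE COORDINATE AXES}%
The main result of this section is the following.

\begin{prop}\label{apriori}
Let $Q_k\in\C$ be solutions with $\lambda_k\le\lambda_0$, $0<\eps_k\to0$ and index at most $n$. Then $e(Q_k)$ is uniformly bounded on $\overline B$.
\end{prop}

\Sub{IV.1}{SYMMETRIC HARMONIC SPHERES}%
We recall three classical facts. The energy of $v:\SS^2\to\SS^4$ is $\mathscr E(v)=\int_{\SS^2}|\nabla v|^2$.
\begin{itemize}
\item[(H1)] A smooth harmonic map $\R^2\to\SS^4$ with finite energy extends smoothly to $\SS^2$ [26].
\item[(H2)] A harmonic map $v:\SS^2\to\SS^4$ is weakly conformal. Suppose that $0<\mathscr E(v)<24\pi$. Then its image spans a three-dimensional subspace $F$. The map $v$ is a holomorphic or anti-holomorphic branched covering of $\SS^4\cap F$, and $\mathscr E(v)$ is $8\pi$ times its degree [1], [3].
\item[(H3)] A smooth harmonic map on a closed disk which is constant on the boundary is constant [18].
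\end{itemize}
Let $G'=\{\mathrm{diag}(\pm1,\pm1,1)\}$. It is the subgroup of $G$ which fixes the $x_3$-axis pointwise.

\begin{lemma}\label{spheres}
Let $v:\SS^2\to\SS^4$ be a non-constant harmonic map. Assume one of the following:
\begin{enumerate}[(a).]
\item $v$ is $G'$-equivariant and $\mathscr E(v)<24\pi$;
\item $v$ is $G$-equivariant and $\mathscr E(v)\le24\pi$.
\end{enumerate}
Then there is $\xi\in H^1(\SS^2;\mathcal S)$, orthogonal to $v$ and with the same equivariance, such that
\begin{equation}\label{neg}
\int_{\SS^2}|\nabla\xi|^2-|\nabla v|^2|\xi|^2<-\frac14\int_{\SS^2}|\xi|^2 .
\end{equation}
If $\mathscr E(v)=8\pi$ in case (a), then $\xi$ can be chosen to be a constant in $\D$.
\end{lemma}
\begin{proof}[\bf Proof]
\textbf{Case (a).} The space $F$ in (H2) is $G'$-invariant. The group $G'$ acts on $\D$, $\R\ee_{12}$, $\R\ee_{13}$, $\R\ee_{23}$ by four different characters, so $F$ splits accordingly. If $\D\not\subset F$, there is a unit vector $\xi\in\D$ orthogonal to $F$. For this $\xi$ the left-hand side of \eqref{neg} is at most $-8\pi$, and the right-hand side is $-\pi$.

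Suppose that $\D\subset F$. A non-constant holomorphic or anti-holomorphic map is not invariant under a reflection of its domain. So both reflections in $G'$ act non-trivially on $F$, and $F=\D\oplus\R\ee_{12}$. Then $v$ is invariant under the rotation by $\pi$ about the $x_3$-axis. Its degree is even, hence equal to $2$. This proves the last assertion of the lemma.

It also shows that $v=g(\zeta^2)$, where $\zeta$ is the stereographic coordinate and $g$ is a conformal or anti-conformal bijection. The circles $\{x_1=0\}$ and $\{x_2=0\}$ are mapped onto two complementary arcs of the great circle $\SS^4\cap\D$. One of these arcs, say the image of $\{x_1=0\}$, lies in a half circle. Choose polar coordinates $(\Theta,\vartheta)\in[0,\pi]\times[0,2\pi]$ on $\SS^4\cap F$ in which this half circle is $\{\vartheta=0\}$. Put
\[
\phi=(\sin\Theta)^{1/2}\sin(\vartheta/2),\qquad\xi=\sgn(x_1)\,\phi(v)\,\ee_{13}.
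\]
The function $\phi$ is a Dirichlet eigenfunction of the slit sphere with eigenvalue $3/4$. It is even with respect to the great circle, and $\int\phi^2=\pi^2/2$. Thus $\xi$ is in $H^1$, is $G'$-equivariant and is orthogonal to $v$. By conformal invariance, the left-hand side of \eqref{neg} equals $2\cdot(\frac34-2)\cdot\frac{\pi^2}2=-\frac54\pi^2$. The right-hand side is at least $-\pi$, because $|\xi|\le1$. If the short arc is the image of $\{x_2=0\}$, we use $\sgn(x_2)$ and $\ee_{23}$ instead.

\vspace{0.3pc}\noindent\textbf{Case (b).} We use the balancing argument of Hersch [13] and Li--Yau [19]. For $a\in\D$ with $|a|<1$, let $g_a$ be the M\"obius dilation of $\SS^4$ towards $a/|a|$ with conformal factor $(1-|a|^2)^{1/2}/(1+a:y)$. It commutes with the action of $G$, and $g_a^{-1}=g_{-a}$. Put $f=1+a:v$. Let $a^\perp$ be the component of $a$ orthogonal to $v$ and to its derivatives. Since $v$ is harmonic and weakly conformal,
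\[
-\Delta f=|\nabla v|^2(f-1),\qquad2|\nabla f|^2=|\nabla v|^2\big(|a|^2-(f-1)^2-|a^\perp|^2\big).
\]
The identity $\int\Delta\log f=0$ then reads
\begin{equation}\label{LY}
\mathscr E(g_a\circ v)=\int_{\SS^2}|\nabla v|^2\,\frac{1-|a|^2}{f^2}=\mathscr E(v)-\int_{\SS^2}|\nabla v|^2\,\frac{|a^\perp|^2}{f^2}.
\end{equation}
The analytic map $v$ takes each value only on a null set. So $a\mapsto\av{g_a\circ v}\in\D$ extends continuously to the closed unit disk, and it is the identity on the boundary. Hence $\tilde v=g_a\circ v$ has zero mean for some $a$. By \eqref{Poin} and \eqref{LY}, $24\pi\le\mathscr E(\tilde v)\le\mathscr E(v)\le24\pi$. Therefore $\tilde v$ is a spherical harmonic of degree two.

By $G$-equivariance,
\[
\tilde v=\sum_i\omega_i^2D_i+\sum_{i<j}c_{ij}\,\omega_i\omega_j\,\ee_{ij},\qquad D_i\in\D,\qquad D_1+D_2+D_3=0 .
\]
The condition $|\tilde v|=1$ gives $|D_i|=1$. This determines the $D_i$ up to an isometry of $\D$, and then it determines the $c_{ij}$ up to sign. Thus $\tilde v=AH$, where $A$ is an isometry of $\mathcal S$ which commutes with $G$. Now apply \eqref{LY} to the harmonic map $\tilde v$ and to $-a$. Since $\mathscr E(v)=\mathscr E(\tilde v)$, the matrix $M=A^{-1}a$ satisfies $M_2\equiv0$. As $\av{|M_2|^2}=\frac25|M|^2$, we get $a=0$ and $v=AH$. By Lemma \ref{psi}, the field $\xi=A\psi_{M}$ satisfies \eqref{neg} for any non-zero $M\in\D$.
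\end{proof}

\Sub{IV.2}{BLOW-UP AT A POINT OF THE AXES}%
For $\eps>0$, half of the second variation of $E$ at $Q$ is
\[
q_Q(v)=\int|\nabla v|^2-V|v|^2+2\eps^{-2}(Q:v)^2-2b\tr(Qv^2).
\]
For a harmonic map $U$ into $\SS^4$ and a field $v\perp U$, we put $q_U(v)=\int|\nabla v|^2-|\nabla U|^2|v|^2$.

We shall transfer negative directions as follows. Let $U_k$ be rescalings about points $y_k$ of the $x_3$-axis, with $\ell_k\to0$ and $\eps_k/\ell_k\to0$. Suppose that they converge as in Lemma \ref{comp} to a harmonic map $U$, near the support of a field $v\in H^1$. Suppose also that $v\perp U$, that $q_U(v)<0$, and that the support of $v$ is compact in $\Omega$. The fields
\[
v_k=v-\frac{U_k:v}{|U_k|^2}\,U_k
\]
are orthogonal to $U_k$ and converge to $v$ in $H^1$. Hence $q_{U_k}(v_k)\to q_U(v)$.

If $y_k=0$ and $v$ is $G$-equivariant, then $v_k$ scales back to a negative direction of $Q_k$ in $\X_0$. If $|y_k|/\ell_k\to\infty$ and $v$ is $G'$-equivariant, the same is true after we add the mirror image of the field in $\{x_3=0\}$. Negative directions with disjoint supports span a space on which $q_{Q_k}$ is negative definite. So it is impossible to have $n+1$ of them.

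\begin{proof}[\bf Proof of Proposition \ref{apriori}]
It suffices to prove the bound along a subsequence of any given sequence. We may assume that the measures $e(Q_k)\,\mathrm dx$ converge to a measure $\nu$ on $\overline B$. By (2) in Lemma \ref{dens}, the density $\Theta(y)=\lim_{r\to0}r^{-1}\nu(B_r(y))$ exists at every $y\in\overline B$. If $\Theta\equiv0$, the proposition follows from Lemma \ref{epsreg} and a finite covering. Proposition \ref{offaxis} gives $\Theta=0$ off $\A$. By symmetry it remains to treat a point $y$ of the $x_3$-axis. The proof is divided into three steps.

\vspace{0.3pc}\noindent\textbf{Step 1. A conical limit.} By a diagonal argument, after passing to a subsequence, we can choose $\ell_k\to0$ with $\eps_k/\ell_k\to0$ such that $\theta_{Q_k}(y,s\ell_k)\to\Theta(y)$ for every $s>0$. Put $U_k(x)=Q_k(y+\ell_kx)$. By (2) in Lemma \ref{dens},
\begin{equation}\label{rad}
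\int_{\{s<|x|<s'\}}|\p_rU_k|^2+W(U_k)\longrightarrow0\qquad\text{for all }0<s<s' .
\end{equation}
Let $\nu_\infty$ be a limit of the measures $e(U_k)\,\mathrm dx$. Test the stress tensor of $U_k$ with $X=\chi(r)\phi(\omega)\,x$, compactly supported in $\Omega\setminus\{0\}$. By \eqref{rad} we obtain $\int(r\chi)'\phi\,\mathrm d\nu_\infty=0$. Thus $\nu_\infty=\mathrm dr\otimes\sigma$ in $\Omega\setminus\{0\}$, for a finite measure $\sigma$ on $\SS^2\cap\Omega$.

\vspace{0.3pc}\noindent\textbf{Step 2. The measure $\sigma$ has no atom.} We adapt the extraction of bubbles in Lin [20]. By Proposition \ref{offaxis}, an atom can only lie on a half-axis $\Gamma$. By symmetry we may assume that $\Gamma$ is parallel to $e_3$, and we write $x=(x',x_3)$. Let $\sigma_0>0$ be the mass of the atom, and put $\eta=\min\{\sigma_0,\eta_0/2\}$. Fix a compact segment $I\subset\Gamma\setminus\{0\}$ of positive length.

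For $z\in I$ let $s_k(z)$ be the least $s>0$ with $s^{-1}\int_{B_s(z)}e(U_k)=\eta$. Since $\nu_\infty(B_s(z))\ge2\sigma_0s$ for all small $s$ and all $z\in I$, these radii exist for large $k$, and $\delta_k:=(\sup_Is_k)^{1/2}\to0$. Let $I'\subset\Gamma\setminus\{0\}$ be a slightly larger segment, and put
\[
f_k(x_3)=\int_{|x'|<\delta_k}|\p_3U_k|^2\,\mathrm dx' .
\]
We have $x_3\p_3U_k=r\p_rU_k-x'\cdot\nabla'U_k$. So \eqref{rad} gives $\int_{I'}f_k\to0$. By the weak-type estimate for the maximal function, there are points $z_k\in I$ at which the maximal function of $f_k1_{I'}$ tends to zero. The maps $\widetilde U_k(x)=U_k(z_k+s_k(z_k)x)$ are $G'$-equivariant and satisfy
\[
\int_{B_1}e(\widetilde U_k)=\eta,\qquad\int_{B_R}|\p_3\widetilde U_k|^2\longrightarrow0\quad\text{for every }R .
\]

Testing the stress tensor with $\phi\,e_3$ shows that any limit of the measures $e(\widetilde U_k)\,\mathrm dx$ is invariant under translations in $x_3$. In particular it does not charge spheres. Hence the energy of $\widetilde U_k$ in any fixed unit ball centered on the axis tends to $\eta<\eta_0$. Lemma \ref{epsreg} bounds $e(\widetilde U_k)$ locally near the axis, and Proposition \ref{offaxis} bounds it elsewhere. By Lemma \ref{comp}, a subsequence converges in $C^1_{\rm loc}(\R^3)$ to a solution $\widetilde U(x')$ with $\int_{B_1}e(\widetilde U)=\eta$. By (3) in Lemma \ref{dens},
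\[
2\int_{\R^2}e(\widetilde U)\,\mathrm dx'=\lim_{R\to\infty}\frac1R\int_{B_R}e(\widetilde U)\le24\pi .
\]

Suppose that the limiting parameter $\tilde\eps$ is not zero. The planar Pohozaev identity, for a solution of finite energy, shows that the potential term vanishes. Then $V=0$ and $\widetilde U$ is constant, which is false. So $\widetilde U$ is a non-constant harmonic map with energy at most $12\pi$. By (H1) and (H2) its energy is $8\pi$. Lemma \ref{spheres} provides a unit vector $\xi\in\D$ orthogonal to $\widetilde U$.

Take a logarithmic cut-off function $\phi(|x'|)$ with $\int_{\R^2}|\nabla\phi|^2-|\nabla\widetilde U|^2\phi^2<0$. If $\chi(x_3)$ is a sufficiently long cut-off function, then $q_{\widetilde U}(\phi\chi\xi)<0$. This gives a negative direction of $Q_k$, whose support shrinks to a point of $I$ in the variables of $U_k$. We repeat the argument for $n+1$ disjoint segments $I$, and we contradict the bound on the index.

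\vspace{0.3pc}\noindent\textbf{Step 3. The tangent map is constant.} Since $\sigma$ has no atom, $\nu_\infty(B_s(z))=o(s)$ as $s\to0$ for every $z\in\Omega\setminus\{0\}$. By Lemma \ref{epsreg}, and by Proposition \ref{offaxis} near $\p\Omega$, the densities $e(U_k)$ are locally bounded on $\overline\Omega\setminus\{0\}$. So a subsequence of $U_k$ converges there in $C^1_{\rm loc}$ to a smooth harmonic map $U$. By \eqref{rad}, $U=v(x/|x|)$. The energy of $U_k$ in $B_s$ is at most $Cs$, so
\[
\Theta(y)=\int_{\SS^2\cap\Omega}|\nabla v|^2 .
\]
If $y\in\p B$, then $v$ is constant on the boundary of a hemisphere. By (H3) it is constant, and $\Theta(y)=0$.

Let $y\in B$ and suppose that $v$ is not constant. By (3) in Lemma \ref{dens}, $v$ satisfies (a) in Lemma \ref{spheres} if $y\ne0$, and it satisfies (b) if $y=0$. Let $\xi$ be the field in \eqref{neg}. Let $\chi$ be the extremal function of \eqref{Hardy}, with $L$ large. Then $q_U(\chi(r)\xi(\omega))<0$. The dilates of this field give arbitrarily many negative directions with disjoint supports. This again contradicts the bound on the index. Hence $\Theta(y)=0$.
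\end{proof}

\Sect{5}{V}{STRUCTURE OF THE DISCLINATIONS}%
The sign condition also determines where the disclinations are.

\begin{prop}\label{ring}
Let $Q\in\C$ be a smooth solution with $\eps\ge0$. Then $Z(Q)$ lies in the union of the coordinate planes. If $Q$ has no isotropic point, then one of these planes contains a half-degree ring.
\end{prop}
\begin{proof}[\bf Proof]
\textbf{Step 1. The director off the planes.} Let $x\in B$ with $x_1x_2x_3\ne0$, and put $S=\mathrm{diag}(\sgn x_i)$. By Lemma \ref{pos}, all off-diagonal entries of $SQ(x)S$ are positive. By the Perron-Frobenius theorem, the largest eigenvalue of $Q(x)$ is simple. It has a unique unit eigenvector $\mathbf n(x)$ with $x_i\mathbf n_i(x)>0$ for $i=1,2,3$. This proves the first assertion. Moreover $\mathbf n(gx)=g\mathbf n(x)$ for $g\in G$.

From now on $Q$ has no isotropic point. On the disk $P_k=B\cap\{x_k=0\}$, the vector $e_k$ is an eigenvector of $Q$. Let $f_k$ be $Q_{kk}$ minus the largest eigenvalue of the complementary $2\times2$ block. The function $f_k$ is continuous, even in the two remaining coordinates, and negative near $\p B$. Its zeros belong to $Z(Q)$. Off $Z(Q)$, the director is parallel to $e_k$ where $f_k>0$, and it is orthogonal to $e_k$ where $f_k<0$.

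\vspace{0.3pc}\noindent\textbf{Step 2. Some $f_k$ takes a positive value.} On the axes $Q$ is diagonal. After a permutation of the indices, we may assume that $Q_{33}(0)$ is the smallest diagonal entry of $Q(0)$. Suppose that $f_1\le0$ and $f_2\le0$ on the segment from $0$ to $e_3$. Then the segment is covered by the closed sets
\[
A_1=\big\{Q_{33}\ge\max\{Q_{11},Q_{22}\}\big\},\qquad A_2=\big\{Q_{11}=Q_{22}\ge Q_{33}\big\}.
\]
They are disjoint, because a common point would be isotropic. We have $e_3\in A_1$. We also have $0\notin A_1$, since $Q(0)\ne0$. This contradicts the connectedness of the segment.

\vspace{0.3pc}\noindent\textbf{Step 3. The ring.} Fix $k$ such that $f_k$ is positive somewhere. The solution $Q$ is real analytic in $B$ by [24]. The set $Z(Q)$ is the zero set of the analytic function $\beta(Q)+|Q|^3$, and it stays away from $\p B$. Hence $Z(Q)\cap P_k$ is a finite graph with analytic edges [21]. On each face of this graph $f_k$ has a constant sign.

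The positive faces are compactly contained in $P_k$, and there is at least one of them. The boundary modulo $2$ of their union is therefore a non-zero cycle. It contains a simple closed curve $\Gamma$, and each edge of $\Gamma$ separates a positive face from a negative face. No arc of $\Gamma$ lies on an axis, because $f_k$ is even. So all but finitely many points of $\Gamma$ are interior points of an edge and lie off the axes. Near such a point $Z(Q)$ coincides with $\Gamma$.

Take a small circle around $\Gamma$ at such a point, symmetric with respect to $P_k$. It meets $P_k$ once in a positive face and once in a negative face. On each of its two open halves, the field $\mathbf n$ is a continuous orientation of the director. At each crossing, the two one-sided limits of $\mathbf n$ are mirror images of each other in $P_k$. In the negative face they are orthogonal to $e_k$, so they agree. In the positive face they are $\pm e_k$, so they are opposite. Thus one turn reverses the orientation.
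\end{proof}

\Sect{6}{VI}{CONVERGENCE RESULTS}%
Fix $\lambda_0\ge0$, $\alpha>\pi/\sqrt{15}$ and $n\ge1$. By Lemma \ref{levels}, for all $\lambda\le\lambda_0$ and all sufficiently small $\eps>0$, we have $d_n<E_*$ and
\begin{equation}\label{window}
c\,e^{-\alpha n}\le24\pi-d_n\le C\,e^{-\pi n/\sqrt{23}} .
\end{equation}
Here $c$ and $C$ do not depend on $n$, $\lambda$ or $\eps$. Let $Q_{n,\eps}\in\C$ be the solution given by (1) in Proposition \ref{minmax}. It has energy $d_n$ and index at most $n-1$. By Proposition \ref{apriori} and Lemma \ref{comp}, every sequence of these solutions with $n$ fixed and $\eps\to0$ has a subsequence which converges in $C^1(\overline B)$. The limit is a smooth $\SS^4$-valued solution in $\C$, and the energy densities converge uniformly.

\Sub{VI.1}{PROOF OF THEOREM \ref{T3}}%
Choose $n_1<\dots<n_N$ so that the corresponding intervals in \eqref{window} are disjoint. For small $\eps$ the solutions $Q_{n_i,\eps}$ have different energies, so they are geometrically distinct. By the compactness just stated, $|Q_{n_i,\eps}|\to1$ as $\eps\to0$, uniformly on $\overline B$ and in $\lambda\le\lambda_0$. So they have no isotropic point, and Proposition \ref{ring} provides the rings. \qed

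\Sub{VI.2}{PROOF OF THEOREM \ref{T1}}%
Fix $\lambda$, and let $Q_n$ be a limit of $Q_{n,\eps}$ as $\eps\to0$. The choice of $Q_{n,\eps}$ does not depend on $\alpha$, so part (1) follows from \eqref{window}. In particular the energies $E[Q_n]$ take infinitely many values, and there are infinitely many geometrically distinct solutions. Part (2) is Proposition \ref{ring}.

It remains to prove (3). Part (1) of Lemma \ref{dens}, Lemma \ref{epsreg} (with $\eta_0/2$ in place of $\eta_0$) and Proposition \ref{offaxis} pass to the limit $\eps\to0$. Their constants do not depend on $n$. Hence
\[
\int_{\p B}|\p_rQ_n|^2\le24\pi-E[Q_n]\longrightarrow0,\qquad|\nabla Q_n|\le\frac C{\dist(\cdot,\A)} .
\]
By the equation and elliptic estimates, any subsequence has a further subsequence which converges in $C^1_{\rm loc}(\overline B\setminus\A)$. The limit $Q_\infty$ is a solution with $Q_\infty=H$ and $\p_rQ_\infty=0$ on $\p B\setminus\A$. Extend $Q_\infty$ by $H$ outside $B$. The extension is a $C^1$ weak solution of the equation in the connected open set $\R^3\setminus\A$. It is therefore smooth, and it is analytic by [24]. Hence $Q_\infty=H$.

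It follows that $Q_n\to H$ weakly in $H^1(B)$. Since $E[Q_n]\to24\pi=\int_B|\nabla H|^2$, the convergence is strong and the potential energy tends to zero. Let $y\in\overline B\setminus\{0\}$. The map $H$ is smooth near $y$, so there is a radius $r\le r_0$ with $\theta_{Q_n}(y,r)\le\eta_0/2$ for all large $n$. Lemma \ref{epsreg} bounds $\nabla Q_n$ near $y$, and the equation gives convergence in $C^1$ near $y$. Finally, the largest eigenvalue of $H$ is simple, with a constant gap. So $Z(Q_n)$ is eventually contained in any given ball around the origin. \qed

\vspace{1.5pc}
\noindent\textbf{REFERENCES}
\begin{description}\setlength{\itemsep}{0pt}
\item{[1].} Barbosa, J. L. M.: \textit{On minimal immersions of $S^2$ into $S^{2m}$,} Trans. Amer. Math. Soc. \textbf{210}, 75-106 (1975);
\item{[2].} Bethuel, F., Brezis, H. and H\'elein, F.: \textit{Asymptotics for the minimization of a Ginzburg-Landau functional,} Calc. Var. \textbf{1}, 123-148 (1993);
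\item{[3].} Calabi, E.: \textit{Minimal immersions of surfaces in Euclidean spheres,} J. Diff. Geom. \textbf{1}, 111-125 (1967);
\item{[4].} Chen, Y. and Struwe, M.: \textit{Existence and partial regularity results for the heat flow for harmonic maps,} Math. Z. \textbf{201}, 83-103 (1989);
\item{[5].} Corlette, K. and Wald, R. M.: \textit{Morse theory and infinite families of harmonic maps between spheres,} Commun. Math. Phys. \textbf{215}, 591-608 (2001);
\item{[6].} De Gennes, P. G. and Prost, J.: \textit{The Physics of Liquid Crystals,} 2nd ed., Oxford University Press (1995);
\item{[7].} Di Fratta, G., Slastikov, V. V. and Zarnescu, A. D.: \textit{Axial symmetry of Dirichlet-minimizing Q-tensors in a ball,} arXiv:2612.14778;
\item{[8].} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part I: the Lyuksyutov regime,} arXiv:1912.12160;
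\item{[9].} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part II: topology of $\SS^1$-equivariant minimizers,} arXiv:2008.13676;
\item{[10].} Dipasquale, F., Millot, V. and Pisante, A.: \textit{Torus-like solutions for the Landau-de Gennes model. Part III: torus vs split minimizers,} arXiv:2109.15178;
\item{[11].} Dold, A.: \textit{Simple proofs of some Borsuk-Ulam results,} Contemp. Math. \textbf{19}, 65-69 (1983);
\item{[12].} Gartland, E. C. and Mkaddem, S.: \textit{Instability of radial hedgehog configurations in nematic liquid crystals under Landau-de Gennes free-energy models,} Phys. Rev. E \textbf{59}, 563-567 (1999);
\item{[13].} Hersch, J.: \textit{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes,} C. R. Acad. Sci. Paris S\'er. A-B \textbf{270}, A1645-A1648 (1970);
\item{[14].} Ignat, R., Nguyen, L., Slastikov, V. and Zarnescu, A.: \textit{Stability of the melting hedgehog in the Landau-de Gennes theory of nematic liquid crystals,} Arch. Ration. Mech. Anal. \textbf{215}, 633-673 (2015);
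\item{[15].} J\"ager, W. and Kaul, H.: \textit{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems,} J. reine angew. Math. \textbf{343}, 146-161 (1983);
\item{[16].} Karpukhin, M. and Stern, D.: \textit{Existence of harmonic maps and eigenvalue optimization in higher dimensions,} Invent. Math. \textbf{236}, 713-778 (2024);
\item{[17].} Lazer, A. C. and Solimini, S.: \textit{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type,} Nonlinear Anal. \textbf{12}, 761-775 (1988);
\item{[18].} Lemaire, L.: \textit{Applications harmoniques de surfaces riemanniennes,} J. Diff. Geom. \textbf{13}, 51-78 (1978);
\item{[19].} Li, P. and Yau, S.-T.: \textit{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces,} Invent. Math. \textbf{69}, 269-291 (1982);
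\item{[20].} Lin, F.-H.: \textit{Gradient estimates and blow-up analysis for stationary harmonic maps,} Ann. of Math. \textbf{149}, 785-829 (1999);
\item{[21].} \L ojasiewicz, S.: \textit{Triangulation of semi-analytic sets,} Ann. Scuola Norm. Sup. Pisa \textbf{18}, 449-474 (1964);
\item{[22].} Matou\v sek, J.: \textit{Using the Borsuk-Ulam Theorem,} Springer (2003);
\item{[23].} Mkaddem, S. and Gartland, E. C.: \textit{Fine structure of defects in radial nematic droplets,} Phys. Rev. E \textbf{62}, 6694-6705 (2000);
\item{[24].} Morrey, C. B.: \textit{Multiple Integrals in the Calculus of Variations,} Springer (1966);
\item{[25].} Penzenstadler, E. and Trebin, H.-R.: \textit{Fine structure of point defects and soliton decay in nematic liquid crystals,} J. Phys. France \textbf{50}, 1027-1040 (1989);
\item{[26].} Sacks, J. and Uhlenbeck, K.: \textit{The existence of minimal immersions of $2$-spheres,} Ann. of Math. \textbf{113}, 1-24 (1981);
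\item{[27].} Schoen, R. and Uhlenbeck, K.: \textit{Regularity of minimizing harmonic maps into the sphere,} Invent. Math. \textbf{78}, 89-100 (1984);
\item{[28].} Schopohl, N. and Sluckin, T. J.: \textit{Hedgehog structure in nematic and magnetic systems,} J. Phys. France \textbf{49}, 1097-1101 (1988);
\item{[29].} Tai, H.-M. and Yu, Y.: \textit{Pattern formation in Landau-de Gennes theory,} arXiv:2107.01440;
\item{[30].} Yu, Y.: \textit{Disclinations in limiting Landau-de Gennes theory,} arXiv:1905.01638.
\end{description}
\end{document}
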